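\documentclass[12pt]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\reg}{\overline{\dim}_{\textup{reg}}\,\mu}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\begin{document}

\title[Upper regularity dimensions on sponges]{On the upper regularity dimensions of measures on sponges: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the formula of Fraser and Howroyd for the \emph{upper regularity dimension} of a self-affine measure on a Bedford--McMullen sponge with the very strong separation condition. At the exponent given by the formula, the density of the measure in a ball is comparable to a monotone function of the radius, and both bounds can be read off from this one estimate. The same argument covers strongly separated self-similar measures and sponges of Lalley--Gatzouras type.
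\end{abstract}

\maketitle

\section{Upper regularity dimension and densities}

The \emph{upper regularity dimension}, also called the Assouad dimension of a measure, is due to K\"aenm\"aki, Lehrb\"ack and Vuorinen \cite{KLV}. It records how quickly a ball can lose mass as it shrinks. For a Borel probability measure $\mu$ on a Euclidean space, $\reg$ is the infimum of those $t\ge 0$ which admit a constant $C$ with
\[
\frac{\mu(B(x,R))}{\mu(B(x,r))}\le C\left(\frac{R}{r}\right)^t \qquad (x\in\operatorname{supp}\mu,\ 0<r<R).
\]
All balls are open.

This inequality says that the \emph{density} $\mu(B(x,r))/r^t$ is, up to a constant, non-increasing in $r$. So to show that $\reg=s$, it is enough to compare the density at exponent $s$ with a non-increasing function, and then to find long ranges of scales on which that function is constant. We use this observation to reprove the formula of Fraser and Howroyd for measures on sponges \cite[Theorem 2.6]{FH}. The only result we quote is that a finite family of contractions of a Euclidean space, equipped with a probability vector, has a unique attractor and a unique invariant probability measure \cite{Hut}.

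\section{Results}

\subsection{Self-affine measures}

Fix $d\ge2$, integers $1<n_1<\dots<n_d$, a non-empty set $\I\subseteq\prod_{l=1}^d\{0,\dots,n_l-1\}$ and positive weights $(p_\ii)_{\ii\in\I}$ with sum $1$. Each $\ii=(i_1,\dots,i_d)\in\I$ gives a contraction
\[
S_\ii(x)=\big((x_l+i_l)/n_l\big)_{l=1}^d .
\]
The \emph{Bedford--McMullen sponge} $F$ and the \emph{self-affine measure} $\mu$ are the non-empty compact set and the Borel probability measure determined by
\begin{equation}\label{invariance}
F=\bigcup_{\ii\in\I}S_\ii(F),\qquad \mu=\sum_{\ii\in\I}p_\ii\,\mu\circ S_\ii^{-1}.
\end{equation}

\begin{defn}[VSSC, \cite{Olsen}]
The \emph{very strong separation condition} holds if any two distinct elements of $\I$ differ by at least $2$ in the first coordinate in which they differ.
\end{defn}

For $\ii\in\I$, let $w_l(\ii)$ be the total weight of the elements of $\I$ that share their first $l$ coordinates with $\ii$, so that $w_0(\ii)=1$. The formula involves the conditional probabilities $p_l(\ii)=w_l(\ii)/w_{l-1}(\ii)$.

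\begin{thm}[{\cite[Theorem 2.6]{FH}}]\label{main}
If the VSSC holds, then
\[
\reg=\sum_{l=1}^d\max_{\ii\in\I}\frac{-\log p_l(\ii)}{\log n_l}.
\]
\end{thm}

The proof in \cite{FH} builds on \cite{FH17}. It quotes two results of Olsen on approximate cubes \cite[Proposition 6.2.1 and (6.2)]{Olsen}, traps the ratio of the masses of two balls between two ratios for cubes, and makes one computation for each bound. For the lower bound it arranges $2d$ stopping times into an interlacing chain and builds a word from the resulting blocks. Fraser and Kolossv\'ary \cite{FK} later treated a much wider class of sponges by comparing approximate cubes with different orderings. See also \cite[Chapter 8]{Fraser} for carpets, and \cite{Anttila} for a pointwise version.

We instead rank the digits of a point by their place values $n_l^{-k}$ and attach to each digit a factor which is at least $1$. The density is comparable to the product of the factors at places of value at least $r$ (Lemma \ref{density}). The monotonicity of this product absorbs the constant lost in passing from digits to balls, and it also gives the upper bound with no further computation. For the lower bound we need only make certain factors equal to $1$. This can be done one symbol at a time, with no interlacing chain and no second computation.

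Several underlying ideas come from earlier work. The sets $\{v<r\}$ below are the usual symbolic approximate cubes, and \eqref{distance} and \eqref{product} are versions of Olsen's two results, which we prove directly. For $d=2$ the quantity $v$ is, up to constants, a known metric on the symbolic space; see for example \cite{BM,YZ}. The idea of taking $r$ close enough to $R$ that the coordinates can be optimised independently is that of Fraser and Howroyd \cite{FH17,FH}.

\subsection{Self-similar measures and variable ratios}

Since the argument uses little more than the order of the place values, it does not need a grid. Let $d\ge1$ and let $E_1,\dots,E_d$ be Euclidean spaces. Let $\I$ now be a finite non-empty set of tuples $\ii=(i_1,\dots,i_d)$ in which the `digit' $i_l$ is a similarity of $E_l$ with ratio $c(i_l)$, where $1>c(i_1)>\dots>c(i_d)>0$. Put $S_\ii=i_1\times\dots\times i_d$, choose positive weights with sum $1$, and define $F$, $\mu$ and $p_l$ as before. Write $\Pi_l$ for the projection onto $E_1\times\dots\times E_l$.

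\begin{thm}\label{general}
Suppose that $\Pi_lS_\ii(F)\cap\Pi_lS_\jj(F)=\emptyset$ for all $l$ and all $\ii,\jj\in\I$ with $i_l\ne j_l$. Then
\[
\reg=\sum_{l=1}^d\max_{\ii\in\I}\frac{\log p_l(\ii)}{\log c(i_l)}.
\]
\end{thm}

For $d=1$ the hypothesis is the strong separation condition, and we recover the formula for $\reg$ in \cite[Theorem 2.4]{FH}, which has a separate proof there. Taking every $E_l=\mathbb{R}$ gives the formula of \cite{FK} for very strongly separated Lalley--Gatzouras sponges with strictly ordered ratios. Factors of higher dimension allow coordinates with equal ratios to be grouped together, as in \cite{Howroyd}.

\section{Proofs}

Section \ref{mainproof} contains the whole proof of Theorem \ref{main}. Section \ref{generalproof} gives the changes needed for Theorem \ref{general}.

\subsection{Proof of Theorem \ref{main}: self-affine measures}\label{mainproof}

Regard $a=(\ba_1,\ba_2,\dots)\in\I^{\mathbb{N}}$ as an array of digits $a_{k,l}$ whose $k$th row is $\ba_k$. It represents the point $\pi(a)$ with $l$th coordinate $\sum_{k\ge1}a_{k,l}n_l^{-k}$. By uniqueness in \eqref{invariance}, $F=\pi(\I^{\mathbb{N}})$ and $\mu$ is the law of $\pi(b)$, where the rows of $b$ are independent with law $(p_\ii)$. In particular, $\operatorname{supp}\mu=F$.

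Call $n_l^{-k}$ the \emph{value} of the place $(k,l)$. Values strictly decrease along each row and down each column. Let $s_l\ge0$ be the $l$th summand in the theorem, and put $s=\sum_l s_l$ and $N=\sum_l n_l$. Define
\[
g_l(\ii)=n_l^{s_l}p_l(\ii),\qquad D_a(r)=\prod_{(k,l)\,:\;n_l^{-k}\ge r}g_l(\ba_k).
\]
The definition of $s_l$ says exactly that $\min_\ii g_l(\ii)=1$. Hence $D_a\ge1$ and $D_a$ is non-increasing.

\begin{lma}\label{density}
For $x=\pi(a)$ and $0<r\le1$,
\[
N^{-s}D_a(r)\le\frac{\mu(B(x,r))}{r^s}\le N^sD_a(r).
\]
\end{lma}

\begin{proof}
Let $y=\pi(b)$, and let $v$ be the largest value of a place where $b$ differs from $a$, with $v=0$ if $b=a$. We claim that
\begin{equation}\label{distance}
v\le|x-y|\le Nv.
\end{equation}
If the first difference in column $m$ is in row $j$, then $|x_m-y_m|\le n_m^{1-j}\le n_mv$. Summing over the columns gives the right inequality. For the left, let $(k,l)$ be a place of value $v$ where the arrays differ. They agree to the left of this place, so the VSSC gives $|a_{k,l}-b_{k,l}|\ge2$. They also agree above it, so
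\[
|x_l-y_l|\ge 2n_l^{-k}-\sum_{j>k}(n_l-1)n_l^{-j}=v.
\]

Now let $b$ be random. We have $v<r$ exactly when $b$ agrees with $a$ at all places of value at least $r$. These places form an initial segment of each row, and the first $m$ digits of row $k$ agree with probability $w_m(\ba_k)=p_1(\ba_k)\cdots p_m(\ba_k)$. Since the rows are independent,
\begin{equation}\label{product}
\mathbb{P}(v<r)=\prod_{n_l^{-k}\ge r}p_l(\ba_k)=D_a(r)\prod_{n_l^{-k}\ge r}(1/n_l)^{s_l}.
\end{equation}
The numbers $1/n_l$ from column $l$ multiply to a number in $[r,n_lr)$, so the last product lies in $[r^s,(Nr)^s]$. By \eqref{distance}, therefore,
\[
(r/N)^sD_a(r/N)\le\mathbb{P}(v<r/N)\le\mu(B(x,r))\le\mathbb{P}(v<r)\le(Nr)^sD_a(r).
\]
The lemma follows because $D_a(r/N)\ge D_a(r)$.
\end{proof}

\noindent\emph{Upper bound.} Let $x\in F$ and $0<r<R$. If $R\le1$, the lemma and the monotonicity of $D_a$ give
\[
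\frac{\mu(B(x,R))}{\mu(B(x,r))}\le N^{2s}\left(\frac Rr\right)^s.
\]
This also holds if $R>1$, since then $\mu(B(x,r))\ge\mu(B(x,r/R))\ge N^{-s}(r/R)^s$. Thus $\reg\le s$.

\medskip

\noindent\emph{Lower bound.} Fix $\theta>1$ with $n_{l+1}\ge n_l^\theta$ for all $l<d$. Let $0<R<1$ and $r=R^\theta$. If a place has value less than $R$, then every later place in its row has value less than $r$. So each row $k$ has at most one place $(k,l)$ with value in $[r,R)$. If it has one, choose $\ba_k$ with $g_l(\ba_k)=1$, and otherwise choose $\ba_k$ arbitrarily. Then $D_a(r)=D_a(R)$, and for $x=\pi(a)$ the lemma gives
\[
\frac{\mu(B(x,R))}{\mu(B(x,r))}\ge N^{-2s}\left(\frac Rr\right)^s.
\]
Since $R/r\to\infty$ as $R\to0$, we conclude that $\reg\ge s$. \qed

\subsection{Proof of Theorem \ref{general}: variable ratios}\label{generalproof}

After scaling the metric, we may assume that each pair of disjoint compact sets in the hypothesis is at distance at least $1$. Choose $N$ larger than $d\operatorname{diam}F$ and than every $1/c(i_l)$. The map $\pi(a)=\lim_kS_{\ba_1}\circ\dots\circ S_{\ba_k}(0)$ describes $F$ and $\mu$ as before. Given $a$, assign to the place $(k,l)$ the value
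\[
v_{k,l}=c(a_{1,l})\cdots c(a_{k-1,l}),\qquad v_{1,l}=1.
\]
Values are non-increasing along rows and strictly decrease to $0$ down columns. Let $s_l$ be the $l$th summand in the theorem, $s=\sum_ls_l$ and $g_l(\ii)=c(i_l)^{-s_l}p_l(\ii)$. Again $\min_\ii g_l(\ii)=1$, so $D_a(r)=\prod_{v_{k,l}\ge r}g_l(\ba_k)$ is non-increasing and at least $1$.

Define $x$, $y$ and $v$ as in Lemma \ref{density}, using these values. We first check \eqref{distance}. If the first difference in column $m$ is in row $j$, then $|x_m-y_m|\le v_{j,m}\operatorname{diam}F\le v\operatorname{diam}F$, which gives the right inequality. For the left, let $(k,l)$ be a place of value $v$ where the arrays differ. Deleting their first $k-1$ rows gives points $x'\in S_{\ba_k}(F)$ and $y'\in S_{\bb_k}(F)$. The arrays agree at all places $(j,m)$ with $j<k$ and $m\le l$, as these have value greater than $v$. Hence
\[
|x_m-y_m|=v_{k,m}|x_m'-y_m'|\ge v|x_m'-y_m'|\qquad(m\le l),
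\]
and so $|x-y|\ge v|\Pi_lx'-\Pi_ly'|\ge v$.

For $0<r\le1$, independence of the rows gives, as in \eqref{product},
\[
\mathbb{P}(v<r)=D_a(r)\prod_{v_{k,l}\ge r}c(a_{k,l})^{s_l}.
\]
The ratios from column $l$ multiply to the first value below $r$ in that column, which lies in $[r/N,r)$. The last product therefore lies in $[(r/N)^s,r^s]$, and the final step of Lemma \ref{density} yields
\[
N^{-2s}D_a(r)\le\frac{\mu(B(x,r))}{r^s}\le D_a(r).
\]
The upper bound $\reg\le s$ follows exactly as before.

For the lower bound, fix $\theta>1$ with $c(i_{l+1})\le c(i_l)^\theta$ for all $\ii\in\I$ and $l<d$. Let $0<R<1$ and $r=R^\theta$. Since $v_{k,l+1}\le v_{k,l}^\theta$, each row has at most one place $(k,l)$ with value in $[r,R)$. The values in a row depend only on the earlier rows, so we may choose $\ba_1,\ba_2,\dots$ in turn with $g_l(\ba_k)=1$ at every such place. Then $D_a(r)=D_a(R)$, so $\mu(B(x,R))/\mu(B(x,r))\ge N^{-2s}(R/r)^s$ for $x=\pi(a)$. Letting $R\to0$ gives $\reg\ge s$. \qed

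\end{document}
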